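\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{center}
{\Large\bf The Maximum Number of Acyclic Orientations\\[3pt] Below the Tur\'an Densities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A(n,m)$ be the largest number of acyclic orientations of a graph with $n$ vertices and $m$ edges. Finding it is a case of a problem posed by Linial in 1986. For every $r\ge2$ we determine $A(n,m)$, up to a factor $e^{o(n)}$, on an interval of edge densities ending at $1-1/r$.

The extremal graphs are described explicitly. Up to $o(n^2)$ edges they are complete $r$-partite, except that one pair of parts spans a quasirandom bipartite graph. The proof encodes orientations by chains in the Boolean algebra, and so reduces the count to a variational problem for graph limits.
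\end{abstract}

\section{Introduction and preliminaries}

Let $a(G)$ be the number of acyclic orientations of a simple graph $G$, and let $A(n,m)$ be its maximum over graphs with $n$ vertices and $m$ edges. In this paper we find the growth rate of $A(n,m)$, and the graphs attaining it, when the density $2m/n^2$ lies slightly below a Tur\'an density $1-1/r$. The answer involves the series
$$B_\theta(X,Y)=\sum_{i,j\ge0}\frac{(-X)^i(-Y)^j}{i!\,j!}\,\theta^{ij}.$$
For instance, if $\theta\ge0$ is small and $m\sim(1-\theta)n^2/4$, then $A(n,m)=n!\,(2X+o(1))^{-n}$, where $X$ is the least positive zero of $B_\theta(X,X)$. The general statement is Theorem~\ref{main}.

Stanley \cite{Sta} showed that $a(G)=|\chi_G(-1)|$, where $\chi_G$ is the chromatic polynomial. Linial \cite{Lin} minimized $|\chi_G(q)|$ for all integers $q$, given $n$ and $m$, and asked for the maximum. For positive $q$ much is known, through the work of Loh, Pikhurko and Sudakov \cite{LPS} and of Ma and Naves \cite{MN}, among others. There the optimal graphs are close to blow-ups of graphs of bounded size. For $q=-1$, Cameron, Glass, Rekv\'enyi and Schumacher \cite{CGRS} conjecture that Tur\'an graphs are optimal, and Ayyer, Hathcock and Tetali \cite{AHT} solved the case $m\ge\binom n2-\lfloor n/2\rfloor$. We know of no earlier determination of the growth rate on an interval of densities.

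Our use of permutations has a precedent in the paper of Steingr\'{\i}msson \cite{Ste}. He cuts permutations into blocks and records the resulting chains of sets as monomials in the face ring of the Boolean algebra. This encodes the colorings of $G$, and expresses $a(G)$ through the Euler characteristic of his coloring complex. We also cut permutations into blocks, but with long blocks of fixed length and weighted vertices.

Several ideas are borrowed. The chains are counted by the entropy method of Radhakrishnan \cite{Rad}, in the form used by Luria \cite{Lur}. The series $1/Z$ below is that of Cartier and Foata \cite{CF}, and its domain of convergence was studied by Shearer \cite{She} and by Scott and Sokal \cite{SS}. The local analysis follows the stability approach of Lov\'asz and Simonovits \cite{LS} to triangles. Lemma~\ref{quasi} is in the spirit of Lov\'asz's local form of Sidorenko's conjecture \cite{Lov2}.

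We do not solve Linial's problem at all densities. Our results are asymptotic, and the lengths of our intervals are not explicit.

Throughout, a set of vertices is \emph{stable} if it spans no edge, and $y^B=\prod_{v\in B}y_v$. Adding an edge to $G$ does not decrease $a(G)$.

\begin{lemma}\label{source}
If $G$ has a vertex, then $\sum_S(-1)^{|S|}a(G-S)=0$, where $S$ runs over all stable sets.
\end{lemma}
\pf The number $a(G-S)$ counts the acyclic orientations in which every vertex of $S$ is a source. The sources of an acyclic orientation form a nonempty stable set, so each orientation contributes $0$. \qed

\begin{definition}\rm
The \emph{$L$-chain} of a permutation $v_1v_2\cdots v_n$ consists of the sets $\{v_1,\dots,v_{jL}\}$ with $jL\le n$. Its \emph{blocks} are the successive differences, followed by the set of remaining letters.
\end{definition}

For example, the $2$-chain of $24135$ is $\{2,4\}\subset\{1,2,3,4\}$, with blocks $\{2,4\}$, $\{1,3\}$, $\{5\}$. In the notation of \cite{Ste} this is the monomial $x_{24}x_{1234}$.

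\begin{theorem}\label{chain}
Fix $L\ge2$ and $M,w\ge1$. Let $G$ have $n$ vertices, with weights $0<y_v\le M/n$, and suppose that $\sum_{|B|=L}a(G[B])y^B\le w$. Then
$$a(G)\prod_vy_v\le e^{-n+o(n)}\,w^{n/L}.$$
\end{theorem}
\pf Choose a linear extension of each acyclic orientation. The orientation is determined by the $L$-chain of this permutation and by its restrictions to the blocks. The choices for the last, short, block have total weight at most $M^L$. So it suffices to bound
$$\Sigma=\sum\ \prod_{j=1}^J\omega(B_j),\qquad \omega(B)=a(G[B])y^B,$$
summed over the ordered partitions of a fixed set of $JL$ vertices into $L$-sets, where $J=\lfloor n/L\rfloor$.

Pick a partition with probability proportional to its term. Let $\omega_j$ be the total weight of the $L$-subsets of $B_j\cup\dots\cup B_J$. By Jensen's inequality,
$$\log\Sigma=\sum_j\E\log\frac{\omega(B_j)}{\Pr(B_j\mid B_1,\dots,B_{j-1})}\le\sum_j\log\E\,\omega_j.$$
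Given the unordered partition, the order of the blocks is uniform. An $L$-set meeting $L$ blocks therefore lies in the last $i$ blocks with probability at most $(i/J)^L$. The other $L$-sets number $O(n^{L-1})$ and have total weight $O(1/n)$. Hence
$$\log\Sigma\le\sum_{i=1}^J\log\bigl(w(i/J)^L+O(1/n)\bigr)\le J\log w-n+o(n).$$
\qed

\section{The growth functional}

From now on $r\ge2$ is fixed, and
$$\xi=\log\frac r{r-1},\qquad\beta=\xi e^\xi,\qquad\alpha=\frac\xi{1-\xi}.$$
Note that $\xi<1$ and $\xi<\beta<\alpha$.

A \emph{kernel} is a symmetric measurable function $H:[0,r]^2\to[0,1]$. We write $H_v=H(v,\cdot)$ and $N(H)=\frac12\iint H$. Kernels that differ by a null set or a measure-preserving rearrangement are identified.

Kernels represent \emph{complements} of graphs. The kernel of $G$ is obtained by giving each vertex an interval of length $r/n$ and putting $H=1$ on the non-edges. We use two standard facts \cite[Chapters 9--11]{Lov}. Every sequence of kernels, or of graphs with $n\to\infty$, has a subsequence that converges in the cut norm after relabeling. Subgraph densities, taken with fixed bounded vertex weights, are continuous in this norm.

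\begin{definition}\rm
For a bounded function $y$ on $[0,r]$ let
$$Z(y)=Z_H(y)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int\prod_{i=1}^ky(v_i)\prod_{i<j}H(v_i,v_j)\,dv_1\cdots dv_k.$$
A \emph{weight} is a measurable function $x>0$ with $\log x$ bounded. It is \emph{admissible} if $Z(tx)>0$ for $0\le t<1$. The \emph{growth functional} is
$$\gamma(H)=\sup\Bigl\{\int\log x\ :\ x\text{ admissible}\Bigr\}.$$
\end{definition}

Termwise differentiation gives
\begin{equation}\label{dZ}
dZ=-\int Z(yH_v)\,dy_v+\frac12\iint y_uy_vZ(yH_uH_v)\,dH(u,v).
\end{equation}
In particular, for uniformly bounded $y$, the function $Z$ is Lipschitz in the $L^1$ norms of $y$ and $H$.

As an example, the \emph{Tur\'an kernel} $T^0$ is the indicator of $\bigcup_iU_i\times U_i$, where $U_1,\dots,U_r$ is a partition into sets of measure $1$. It has $N=r/2$. For the constant weight $\xi$ we get $Z(t\xi)=1-r(1-e^{-\xi t})$, which vanishes at $t=1$.

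Given $v_1,\dots,v_L$, let $\mathbb G$ be the random graph on $\{1,\dots,L\}$ in which $ij$ is a non-edge with probability $H(v_i,v_j)$, independently. Averaging Lemma~\ref{source} shows that
\begin{equation}\label{series}
\frac1{Z(ty)}=\sum_{L\ge0}w_L(y)t^L,\qquad w_L(y)=\frac1{L!}\int\E\,a(\mathbb G)\prod_{i=1}^Ly(v_i).
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item A weight $x$ is admissible if and only if $\limsup w_L(x)^{1/L}\le1$. The logarithms of admissible weights form a convex set.
\item If $x$ is a weight, $Z(tx)>0$ for $0\le t\le1$, and $0\le y\le x$, then
$$Z(y)\le\exp\Bigl(-\int y-\frac12\iint y_uy_v(1-H(u,v))\Bigr).$$
\item The functional $\gamma$ is lower semicontinuous in the cut norm.
\end{enumerate}
\end{lemma}
\pf The function $t\mapsto Z(tx)$ is entire and $w_L\ge0$. By Pringsheim's theorem, the radius of convergence of (\ref{series}) is its least positive zero. H\"older's inequality then gives the convexity.

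By the alternating sign property of the Mayer expansion \cite[\S2]{SS},
$$-\log Z(y)=\sum_{L\ge1}\frac1{L!}\int\varphi_L(v_1,\dots,v_L)\prod_iy(v_i)$$
as formal series, with all $\varphi_L\ge0$, $\varphi_1=1$ and $\varphi_2=1-H$. By Pringsheim's theorem this converges at $x$, and hence at $y$. Part 2 follows.

If $x$ is admissible for $H$ and $t<1$, then $Z_H(sx)$ has a positive minimum on $0\le s\le t$. So $tx$ is admissible for all kernels near $H$, which proves part 3. \qed

\begin{theorem}\label{upper}
If $G_n$ has $n$ vertices and the kernels of $G_n$ converge to $H$, then
$$\limsup\frac1n\log\frac{a(G_n)}{n!}\le-\log r-\frac{\gamma(H)}r.$$
\end{theorem}
\pf Let $x$ be admissible, and let $y_v$ be the integral of $x$ over the interval of $v$. Then $\sum_{|B|=L}a(G_n[B])y^B\to w_L(x)$. By Jensen's inequality,
$$\sum_v\log y_v\ge n\log\frac rn+\frac nr\int\log x.$$
Apply Theorem~\ref{chain} with $w=w_L(x)+1$, and let $L\to\infty$ using Lemma~\ref{basic}. \qed

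We must therefore minimize $\gamma$ when $N$ is given. We first do so for $N=r/2$.

\begin{theorem}\label{turan}
If $N(H)\ge r/2$, then $\gamma(H)\ge r\log\xi$, with equality only if $H=T^0$.
\end{theorem}
\pf For $0\le z<1$ let
$$\psi(z)=\log\frac{-\log(1-z)}z=\log\int_0^1\frac{ds}{1-sz}.$$
Mixtures of log-convex functions are log-convex, so $\psi$ is convex. It is increasing, analytic and not affine, so it is strictly convex. Also $\psi(1/r)=\log(r\xi)$.

Choose $M$ with $\log M>\psi(1/r)+\psi'(1/r)$. Monotone iteration, starting from $x=1/r$, gives a weight with
$$rx_v=\min\Bigl\{M,\frac{X_v}{1-e^{-X_v}}\Bigr\},\qquad X_v=\int xH_v.$$
Put $E_v=\frac12\iint x_ux_{u'}H_v(u)H_v(u')(1-H(u,u'))$. Up to the first zero of $Z(tx)$, identity (\ref{dZ}) and Lemma~\ref{basic} give
$$Z(tx)=1-\int x_v\int_0^tZ(sxH_v)\,ds\,dv\ge1-\int x_v\int_0^te^{-sX_v-s^2E_v}\,ds\,dv.$$
Since $x_v\int_0^1e^{-sX_v}ds\le1/r$, the weight $x$ is admissible. Unless $E_v=0$ almost everywhere, so is a larger multiple of $x$.

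Let $z_v=X_v/(rx_v)$, which lies in $[0,1]$. If $rx_v<M$, then $\log(rx_v)=\psi(z_v)$. So for every $v$,
$$\log(rx_v)\ge\psi(1/r)+\psi'(1/r)(z_v-1/r),$$
with equality only if $z_v=1/r$ and $x_v=\xi$. By the symmetry of $H$,
$$\int z_v=\frac1{2r}\iint H(u,v)\Bigl(\frac{x_u}{x_v}+\frac{x_v}{x_u}\Bigr)\ge\frac{2N(H)}r\ge1.$$
Hence $\int\log x\ge r\log\xi$.

In the case of equality, $\int H_v=1$ and $E_v=0$ for almost all $v$. The second condition says that $H=1$ on $S_v\times S_v$, where $S_v=\{H_v>0\}$. The first then forces $S_v$ to have measure $1$, and $H_u$ to be its indicator for $u=v$ and for almost all $u\in S_v$. Thus $H=T^0$. \qed

\section{The extremal kernel and its structure}

We now study kernels near $T^0$. Implied constants depend only on $r$, and $\delta>0$ is sufficiently small.

We shall often rescale a weight. Let $y$ be bounded by a fixed constant, and let $y$ and $H$ be near $\xi$ and $T^0$ in $L^1$. Then $Z(ty)$ is $C^1$-close to $1-r(1-e^{-\xi t})$ on $0\le t\le2$. So it decreases through a single zero near $t=1$, and
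\begin{equation}\label{scale}
\gamma(H)\ge\int\log y+\Lambda Z_H(y)
\end{equation}
for some $\Lambda$ near $e^\xi/\xi$. If the two distances are $O(\delta)$, then $\Lambda=e^\xi/\xi+O(\delta)$.

\begin{definition}\rm
Let $V_1,\dots,V_r$ be a partition of $[0,r]$ into sets of measures $1+\sigma_i$, so that $\sum\sigma_i=0$. Let $T$ be the indicator of $\bigcup_iV_i\times V_i$. For a kernel $H$ put
$$D=H-T,\qquad d_v=\int|D_v|,\qquad D_i=\int_{V_i}d,\qquad\mu=\frac12\sum_iD_i.$$
We call $H$ \emph{$\delta$-close} if all $|\sigma_i|$ and all $d_v$ are at most $\delta$. We call it \emph{partite} if $H=1$ on each $V_i\times V_i$.
\end{definition}

A partite kernel describes an $r$-partite graph, with $D$ recording the missing edges. It satisfies $D_i\le\mu$ and $N(H)=r/2+\mu+|\sigma|^2/2$, where $|\sigma|$ is the Euclidean norm.

\begin{lemma}\label{canon}
If $H$ is $\delta$-close, there are a weight $x=\xi+O(\delta)$ and a number $c$ such that
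$$Z(x)=0\quad\text{and}\quad x_vZ(xH_v)=c\ \text{ for all }v.$$
We have $\gamma(H)=\int\log x$. Along a segment of $\delta$-close kernels with fixed parts,
$$d\gamma=\frac12\iint\Gamma\,dH,\qquad\Gamma(u,v)=\frac{x_ux_vZ(xH_uH_v)}c.$$
\end{lemma}
\pf Write $x=\xi e^h$ and $c=\xi e^{\kappa-\xi}$. The equations become
\begin{equation}\label{eqs}
h_v+\xi+\log Z(xH_v)-\kappa=0,\qquad Z(x)=0.
\end{equation}
At $(h,\kappa)=(0,0)$ they hold up to $O(\delta)$. Let $\bar h_i$ be the mean of $h$ on $V_i$. By (\ref{dZ}), the derivative of the left sides on $L^\infty\times\mathbb R$ is within $O(\delta+\|h\|_\infty)$ of the map
$$(h,\kappa)\mapsto\Bigl((h_v-\xi\bar h_i-\kappa)_{v\in V_i},\ -\xi e^{-\xi}\sum_i\bar h_i\Bigr).$$
This map is invertible because $\xi<1$. The contraction principle gives a unique small solution. It is $O(\delta)$ and varies smoothly along segments.

The weight $x$ is admissible, since $Z(tx)$ decreases to $0$ at $t=1$. If $x'$ is admissible, so is $x^{1-s}x'^s$ for $0\le s\le1$, by Lemma~\ref{basic}. Thus $Z(x^{1-s}x'^s)\ge0$, and differentiating at $s=0$ gives $-c\int\log(x'/x)\ge0$. So $\gamma(H)=\int\log x$. The last formula follows by differentiating $Z(x)=0$. \qed

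We call $x$ the \emph{canonical weight} of $H$, and write $X_i=\int_{V_i}x=\xi+\eta_i$. Observe that $\Gamma=\xi+O(\delta)$ inside a part, while $\Gamma=\beta+O(\delta)$ between parts.

\begin{lemma}\label{first}
Let $H$ be $\delta$-close and let $R=|\sigma|+\mu$. Then $x_v=\xi+O(d_v+R)$. If $H$ is partite, then
\begin{equation}\label{eta}
\kappa=-\frac{(1+\xi)\beta\mu}r+O(\delta R),\qquad\eta_i=\alpha(\sigma_i+\kappa+\beta D_i)+O(\delta R),
\end{equation}
and for $u\in V_i$, $v\in V_j$ with $i\ne j$,
\begin{equation}\label{Gam}
\frac{\Gamma(u,v)}\beta=1+\kappa+\eta_i+\eta_j+\beta(d_u+d_v)-\xi\int H_uH_v+O\bigl(\delta(R+d_u+d_v)\bigr).
\end{equation}
Here $\int H_uH_v\le d_u+d_v$, with equality if $D$ lives on the pair $V_i,V_j$ alone.
\end{lemma}
\pf For $v\in V_i$ we have $Z(xH_v)=e^{-X_i}+O(d_v+\mu)$. So (\ref{eqs}) gives $h_v=\kappa+\eta_i+O(d_v+\mu)$. Integrating $\xi e^h$ over $V_i$, and using $0=Z(x)=\sum_ie^{-X_i}-(r-1)+O(\mu)$, we obtain
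$$(1-\xi)\eta_i-\xi\kappa=O(R+\delta|\kappa|+\delta|\eta|),\qquad\sum_i\eta_i=O(R+\delta|\eta|).$$
Hence $\kappa$ and $\eta$ are $O(R)$, and the first claim follows.

Now let $H$ be partite. Integrate (\ref{dZ}), first from $xT_v$ to $xH_v$ and then from $T$ to $H$. In both cases the inner $Z$ is evaluated at a function of integral $O(\delta)$, so
$$Z(xH_v)=e^{-X_i}-(\xi+O(\delta))d_v,\qquad Z(x)=\sum_ie^{-X_i}-(r-1)+(\xi^2+O(\delta))\mu.$$
The first formula gives $h_v=\kappa+\eta_i+(\beta+O(\delta))d_v$. Integrating $\xi e^h$ over $V_i$ yields the formula for $\eta_i$. The second gives $\sum\eta_i=\xi\beta\mu+O(\delta R)$, which determines $\kappa$.

Finally, $\Gamma/\beta=e^{h_u+h_v-\kappa}Z(xH_uH_v)$ and $Z(xH_uH_v)=1-(\xi+O(\delta))\int H_uH_v$. The product $H_uH_v$ equals $D_v$ on $V_i$, equals $D_u$ on $V_j$, and equals $D_uD_v$ elsewhere. \qed

Put $\nu=\alpha\beta^2/(\alpha-\beta)$. Since $1-\beta/\alpha=\int_0^\xi se^s\,ds\le\xi^2e^\xi/2$, we have
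\begin{equation}\label{nu}
\nu\ge2e^\xi>2\beta.
\end{equation}
Let $\phi_v$ be $d_v$ minus the mean of $d$ on the part of $v$, and set
$$P=\int\phi^2,\qquad\sigma_i'=\sigma_i+\frac{\alpha\beta}{\alpha-\beta}\Bigl(D_i-\frac{2\mu}r\Bigr),$$
$$C_r=-\beta(\nu-\beta+\xi)+\frac{4\alpha\nu-(1+\xi)(1+2\alpha)\beta^2}{2r}.$$

\begin{lemma}\label{second}
Let $H$ be partite and $\delta$-close, with $N(H)=r/2+\eps$. Put $S=|\sigma|^2+\int d^2$. Then
\begin{align*}
2(\gamma(H)-r\log\xi-\beta\eps)\ge{}&(\alpha-\beta)|\sigma'|^2+\beta(\beta-\xi)P\\
&+\beta(\nu-\beta+\xi)\Bigl(2\mu^2-\sum_iD_i^2\Bigr)+2C_r\mu^2-O(\delta S).
\end{align*}
If $D$ lives on one pair of parts, the two sides agree up to $O(\delta S)$.
\end{lemma}
\pf For the kernel $T$ we have $\gamma=\sum(1+\sigma_i)\log(X_i/(1+\sigma_i))$. Here $\eta_i=\alpha\sigma_i+O(\delta|\sigma|)$, and $Z=0$ gives $\sum\eta_i=\frac12|\eta|^2+O(\delta|\sigma|^2)$. Expanding to second order,
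$$\gamma(T)=r\log\xi+\tfrac12\alpha|\sigma|^2+O(\delta|\sigma|^2).$$
By (\ref{Gam}), the derivative of $\gamma(T+sD)$ is at least
$$\beta\Bigl(\mu+\kappa\mu+\sum_i\eta_iD_i+(\beta-\xi)s\int d^2\Bigr)-O(\delta S),$$
where $\kappa$ and $\eta_i$ are given by (\ref{eta}) with $s\mu$ and $sD_i$ in place of $\mu$ and $D_i$. Integrating over $0\le s\le1$, the left side in the lemma is at least
$$(\alpha-\beta)|\sigma|^2+2\alpha\beta\sum\sigma_iD_i+\alpha\beta^2\sum D_i^2+\beta(\beta-\xi)\int d^2-\frac{(1+\xi)(1+2\alpha)\beta^2}r\mu^2,$$
up to $O(\delta S)$. Now use $\int d^2=P+\sum D_i^2+O(\delta S)$, and complete the square in $\sigma$, noting that $\alpha\nu-\alpha\beta^2=\beta\nu$. The only inequality used was $\int H_uH_v\le d_u+d_v$. \qed

Let $K(\sigma,\theta)$ be the partite kernel with $D=\theta$ between $V_1$ and $V_2$, and $D=0$ elsewhere. Its canonical weight is constant on each part, and
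\begin{equation}\label{ZK}
Z=B_\theta(X_1,X_2)+\sum_{i\ge3}(e^{-X_i}-1),\qquad\gamma=\sum_i(1+\sigma_i)\log\frac{X_i}{1+\sigma_i}.
\end{equation}
The $X_i$ solve $Z=0$ and $X_i\,\partial Z/\partial X_i=-c(1+\sigma_i)$. These equations are analytic and also make sense for small negative $\theta$. So $\gamma$ extends to an analytic function near the origin of $\sigma$ and
$$\eps=\theta(1+\sigma_1)(1+\sigma_2)+|\sigma|^2/2.$$
By Lemma~\ref{second}, its Taylor polynomial of degree two is
$$r\log\xi+\beta\eps+C_r\eps^2+\tfrac12(\alpha-\beta)|\sigma'|^2,$$
where $\sigma'$ is computed with $D_1=D_2=\mu=\eps$. Thus, on a fixed small ball, $\gamma$ is strictly convex in $\sigma$. Its unique minimizer $\sigma(\eps)=O(\eps)$ is analytic in $\eps$, and the corresponding $\theta$ is $\eps+O(\eps^2)$. By uniqueness, $\sigma_1=\sigma_2$ and the other $\sigma_i$ are all equal.

\begin{definition}\rm
For small $\eps\ge0$, the \emph{extremal kernel} $K_\eps$ is $K(\sigma,\theta)$ at this minimizer. We write
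$$\gamma_0(\eps)=\gamma(K_\eps)=r\log\xi+\beta\eps+C_r\eps^2+O(\eps^3).$$
\end{definition}

For $r=2$ we have $\sigma=0$ and $\theta=\eps$, and $\gamma_0=2\log X$ with $X$ as in the introduction.

We justify the name in three steps. First we show that the missing edges should be spread quasirandomly.

\begin{lemma}\label{quasi}
Let $H$ be partite and $\delta$-close. Suppose that $D$ lives on the pair $V_1,V_2$ and has mean $\theta$ there. Then $\gamma(H)\ge\gamma(K(\sigma,\theta))$, with equality only if $H=K(\sigma,\theta)$.
\end{lemma}
\pf Let $x$ be the canonical weight of $K=K(\sigma,\theta)$, and put $y=x(1+\beta\phi)$. Then $y$ has the same integrals $X_i$ as $x$, and
$$\int\log y=\gamma(K)-\bigl(\tfrac12\beta^2+O(\delta)\bigr)P.$$
Choose points $u\in V_1$ and $v\in V_2$ independently, with densities $y/X_1$ and $y/X_2$. Put
$$\theta'=\E D(u,v),\qquad p_1=\E_vD(u,v),\qquad p_2=\E_uD(u,v),$$
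$$q(v,v')=\E_uD(u,v)D(u,v'),\qquad Q=\E(q-\theta'^2)^2.$$
By Schur's test, $D$ has norm at most $\delta$ as an operator on $L^2$. Consequently
$$\theta'-\theta=(\beta+O(\delta))P,\qquad\Var p_1+\Var p_2=(1+O(\delta))P.$$

In $Z_H(y)$, the term $B_\theta(X_1,X_2)$ of (\ref{ZK}) is replaced by
$$\sum_{i\ge0}\frac{(-X_1)^i}{i!}\,\E\,e^{-X_2Y_i},\qquad Y_i=\E_v\prod_{l=1}^iD(u_l,v).$$
The quantities $p_1,p_2,q$ and $Y_i$ (for $i\ge1$) lie in $[0,2\delta]$. They satisfy $\E Y_i=\E p_2^i$, $\E Y_i^2=\E q^i$ and $\E q-\theta'^2=\Var p_1$. Expand the powers of $p_2$ about $\theta'$ and those of $q$ about $\theta'^2$. This gives
$$\begin{array}{c|cc}
&\E Y_i-\theta'^i&\E(Y_i-\theta'^i)^2\\ \hline
i=1&0&\Var p_1\\
i=2&\Var p_2&Q+O(\delta P)
\end{array}$$
while for $i\ge3$ both entries are $O(i^2(2\delta)^{i-2}(P+Q))$.

Expanding $e^{-X_2Y_i}$ to second order about $Y_i=\theta'^i$, we find that the sum equals
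$$B_{\theta'}(X_1,X_2)-\tfrac12\xi^3P+\tfrac14\xi^4Q+O(\delta(P+Q)).$$
Also $B_{\theta'}-B_\theta=(\xi^2+O(\delta))(\theta'-\theta)$. Since $Z_K(x)=0$, inequality (\ref{scale}) yields
$$\gamma(H)-\gamma(K)\ge\tfrac12\beta(\beta-\xi)P+\tfrac14\beta\xi^2Q-O(\delta(P+Q)).$$
This is positive unless $P=Q=0$. In that case $\E_u(D(u,v)-\theta)(D(u,v')-\theta)=0$ for almost all $v,v'$, so $D=\theta$. \qed

Next we show that the missing edges should all lie between the same two parts.

\begin{lemma}\label{partite}
If $H$ is partite and $\delta$-close, with $N(H)=r/2+\eps$, then $\gamma(H)\ge\gamma_0(\eps)$, with equality only if $H=K_\eps$.
\end{lemma}
\pf We may assume that $\eps>0$ and $\gamma(H)\le\gamma_0(\eps)$. In Lemma~\ref{second} we have $S=O(|\sigma'|^2+P+\mu^2)$ and $\mu^2=\eps^2+O(\delta S)$. Also $2\mu^2-\sum D_i^2=\sum D_i(\mu-D_i)$, a sum of nonnegative terms. Hence
$$|\sigma'|^2+\sum_iD_i(\mu-D_i)=O(\delta\eps^2).$$
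It follows that $|\sigma|=O(\eps)$ and $\mu=\eps+O(\eps^2)$. After renumbering, $D_1$ and $D_2$ are $\eps+O(\delta\eps)$, and the other $D_i$ are $O(\delta\eps)$.

Call the part of $D$ outside the pair $V_1,V_2$ \emph{stray}. Its mass is $O(\delta\eps)$. Remove it linearly, while adding the same mass between $V_1$ and $V_2$ in proportion to $1-D$. Along this segment $N$ is constant and the kernel is $2\delta$-close. By (\ref{eta}), for $j\ge3$,
$$\eta_1-\eta_2=O(\sqrt\delta\,\eps),\qquad\eta_j-\eta_1=\nu\eps+O(\sqrt\delta\,\eps).$$
Put $g=1+\kappa+\eta_1+\eta_2$. By (\ref{Gam}) and $\beta>\xi$, every stray pair has
$$\Gamma/\beta\ge g+\nu\eps-O(\sqrt\delta\,\eps).$$
The average of $\Gamma/\beta$ over the added mass is at most $g+2\beta\eps+O(\delta\eps)$. By (\ref{nu}) and Lemma~\ref{canon}, $\gamma$ strictly decreases along the segment, unless there was no stray mass.

Now apply Lemma~\ref{quasi} and the definition of $K_\eps$. \qed

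The last step removes the hypotheses on $H$.

\begin{theorem}\label{kernel}
There is an $\eps_r>0$ such that if $N(H)=r/2+\eps$ with $0\le\eps<\eps_r$, then $\gamma(H)\ge\gamma_0(\eps)$, with equality only if $H=K_\eps$.
\end{theorem}
\pf Otherwise there is a sequence of counterexamples $H$ with $\eps\to0$, and $o(\cdot)$ will refer to this sequence. By compactness, Lemma~\ref{basic} and Theorem~\ref{turan}, we may assume that $H\to T^0$ in the cut norm. Since $T^0$ is a step function with values $0$ and $1$, the convergence holds in $L^1$. Fix $\delta$.

For $z\in[0,1]^r$ let $f(z)=\sum_i(e^{\xi z_i}-1)$. Call $z$ a \emph{corner} if it is a permutation of $(0,1,\dots,1)$. We claim that
\begin{equation}\label{corner}
\log f(z)\le\beta\Bigl(\sum_iz_i-r+1\Bigr),\quad\text{with equality only at corners.}
\end{equation}
Suppose that $\sum z_i=j+s$, with $j$ an integer and $0\le s<1$. By strict convexity, $f$ is largest exactly at the permutations of $(1,\dots,1,s,0,\dots,0)$, where it equals $j/(r-1)+e^{\xi s}-1$. The logarithmic derivative of this in $s$ exceeds $\beta$ when $j\le r-2$, and equals $\xi<\beta$ when $j=r-1$. Since $f=1$ at a corner, the claim follows.

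Put $z_i(v)=\int_{U_i}(1-H_v)$. Then $Z_{T^0}(\xi H_v)=e^{-\xi}f(z(v))$. Moreover, $\|H_v-\mathbf 1_{U_i}\|_1$ is the $\ell^1$ distance from $z(v)$ to the $i$-th corner. Let $W$ be the set of $v$ for which all these distances exceed $\delta/2$. Its measure $b$ is $o(1)$.

Assign each $v\notin W$ to the part $V_i$ of its nearest corner, and leave each $v\in W$ in its old part. Each $V_i$ differs from $U_i$ in measure $o(1)$. Let $H'$ equal $T$ on the rows and columns of $W$, and equal $H$ elsewhere. Then $H'$ is $\delta$-close. By Lemma~\ref{first}, its canonical weight $x$ is $\xi+o(1)$ in $L^1$, and also uniformly on $W$.

Fix $M$ with $\log M>\beta r$. Let $y=x$ outside $W$, and $y_v=\xi\min\{M,1/f(z(v))\}$ on $W$. Sort the terms of $Z$ by the number of points in $W$. Terms with no such point are the same in $Z_H(y)$ and $Z_{H'}(x)$, and those with two or more total $O(b^2)$. Hence
$$Z_H(y)=Z_H(y)-Z_{H'}(x)=e^{-\xi}\int_W\bigl(\xi-y_vf(z(v))\bigr)dv+o(b)\ge-o(b).$$
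Also $N(H)-N(H')=\int_W(r-1-\sum_iz_i)+o(b)$. By (\ref{scale}),
\begin{align*}
&\gamma(H)-\gamma(H')-\beta\bigl(N(H)-N(H')\bigr)\\
&\qquad\ge\int_W\Bigl(\min\{\log M,-\log f\}+\beta\Bigl(\sum_iz_i-r+1\Bigr)\Bigr)-o(b).
\end{align*}
By (\ref{corner}) and compactness, the integrand is at least a positive constant depending on $\delta$.

Now raise $H'$ linearly to $1$ on each $V_i\times V_i$. This gives a partite $\delta$-close kernel $H''$, and increases $N$ by some $g\ge0$. By Lemma~\ref{canon} it increases $\gamma$ by $(\xi+O(\delta))g$. Since $\xi<\beta$, there is a constant $c_1>0$ with
$$\gamma(H)-\beta N(H)\ge\gamma(H'')-\beta N(H'')+c_1(b+g).$$
Write $N(H'')=r/2+\eps''$. Then $0\le\eps''=o(1)$ and $|\eps''-\eps|=O(b+g)$. As $\gamma_0'=\beta+o(1)$ between $\eps$ and $\eps''$, we get
$$\gamma(H)-\gamma_0(\eps)\ge\gamma(H'')-\gamma_0(\eps'')+\tfrac12c_1(b+g).$$
By Lemma~\ref{partite}, the right side is positive unless $H=H''=K_\eps$. This is a contradiction. \qed

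We can now return to graphs.

\begin{theorem}\label{main}
Let $r\ge2$ and $0\le\eps<\eps_r$, and suppose that
$$\frac{2m}{n^2}\to1-\frac1r-\frac{2\eps}{r^2}.$$
Then
$$\frac1n\log\frac{A(n,m)}{n!}\to-\log r-\frac{\gamma_0(\eps)}r.$$
If $G_n$ has $n$ vertices and $m$ edges and $a(G_n)\ge e^{-o(n)}A(n,m)$, then the kernels of $G_n$, suitably labeled, converge to $K_\eps$.
\end{theorem}
\pf Every limit of kernels of such graphs has $N=r/2+\eps$. Theorems~\ref{upper} and~\ref{kernel} give the upper bound. They also give the last statement, once the lower bound is known.

For the lower bound, take $\sigma$ and $\theta$ from $K_\eps$. Let $\mathbb G_{\mathbf n}$ be the complete multipartite graph with parts of sizes $n_1,\dots,n_r$, from which each edge between the first two parts is deleted independently with probability $\theta$. With $Z$ as in (\ref{ZK}), identity (\ref{series}) reads
$$\frac1{Z(tX)}=\sum_{\mathbf n}\E\,a(\mathbb G_{\mathbf n})\prod_i\frac{(tX_i)^{n_i}}{n_i!}.$$
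The zeros of $1-r(1-e^{-\xi t})$ are $1+2\pi ik/\xi$, for $k\in\mathbb Z$. Decrease $\eps_r$ if necessary. By Rouch\'e's theorem, for real $X$ near the canonical point $X^*$, the function $Z(tX)$ has just one zero $t(X)$ in $|t|\le2$, and it is real and simple. So the coefficient of $t^n$ above is of order $t(X)^{-n}$.

At $X^*$ we have $t=1$. The canonical equations give there
$$-\frac{\partial\log t}{\partial\log X_i}=\frac{1+\sigma_i}r.$$
Apply Markov's inequality, with one coordinate of $X^*$ slightly increased or decreased. It shows that at $X^*$ almost all of the coefficient comes from terms with $n_i/n=(1+\sigma_i)/r+o(1)$. There are polynomially many terms, so one of these is at least $e^{-o(n)}$. For it, Stirling's formula gives
$$\frac1n\log\frac{\E\,a(\mathbb G_{\mathbf n})}{n!}\ge\sum_i\frac{1+\sigma_i}r\log\frac{1+\sigma_i}{rX_i^*}-o(1)=-\log r-\frac{\gamma_0(\eps)}r-o(1).$$

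Carry this out with some $\eps'>\eps$ in place of $\eps$. Then $\mathbb G_{\mathbf n}$ has more than $m$ edges with probability $e^{-\Omega(n^2)}$, and $a(\mathbb G_{\mathbf n})\le n!$ always. So some outcome with at most $m$ edges satisfies the same bound. Add edges to it, and let $\eps'$ decrease to $\eps$. \qed

For $\eps>0$ the pair $V_1,V_2$ is quasirandom, with density strictly between $0$ and $1$. So, in contrast to the case of colorings, no blow-up of a fixed graph is asymptotically optimal.

\begin{corollary}
For each fixed positive integer $q$, Theorem~\ref{main} holds with $|\chi_G(-q)|$ in place of $a(G)$.
\end{corollary}
\pf The coefficients of $\chi_G$ alternate in sign, so $|\chi_G(-q)|\ge a(G)$. On the other hand, $(q-1)!\,|\chi_G(-q)|$ is the number of acyclic orientations of the join of $G$ with a complete graph on $q-1$ vertices. This join has the same limit kernel as $G$. \qed

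The Hanging Curtains Conjecture of \cite{CGRS} includes a concavity assertion for $A(n,m)$ between successive Tur\'an numbers. On the logarithmic scale the curve turns out to bend both ways.

\begin{corollary}
Just below the density $1-1/r$, the limit in Theorem~\ref{main} is a strictly concave function of the density if $r=2$, and a strictly convex one if $r\ge3$. In particular, for $r\ge3$ and large $n$, the function $m\mapsto A(n,m)$ is neither concave nor log-concave between the Tur\'an numbers for $r-1$ and $r$ parts.
\end{corollary}
\pf The second derivative at $\eps=0$ has the sign of $-C_r$. For $r=2$, solving $B_\theta(X,X)=0$ gives
$$X=\xi+\xi^2\theta+(\xi^3+\xi^4/2)\theta^2+\cdots,$$
so $C_2=\xi^2+\xi^3>0$. For $r\ge3$ we have $\alpha<1.13\beta$, $\beta-\xi<0.21$ and $\nu>2$. Therefore $C_r<\beta(-\nu+0.21+0.76\nu)<0$. A positive concave function is log-concave, and concavity passes to limits. \qed

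\bigskip
\centerline{\sc Open problems}
\bigskip

It would be interesting to know how far to the left of $1-1/r$ the kernel $K_\eps$ remains optimal. Since Theorem~\ref{upper} holds at every density, a better lower bound for $\gamma$ is all that is needed to extend the intervals.

Just above a Tur\'an density, extra edges have to be placed inside the parts. The marginal value of an edge there is $\xi$ rather than $\beta$. With $\xi$ in place of $\beta$, inequality (\ref{corner}) becomes an equality on whole edges of the cube, so our argument does not identify the optimum. What are the extremal kernels on that side?

Finally, one may ask for the exact extremal graphs on our intervals. Are they exactly $r$-partite for large $n$, and which quasirandom bipartite graphs do they contain?

\end{document}
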